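\documentclass[a4paper,12pt,reqno]{amsart}
\title{A nearly quadratic lower bound for off-diagonal Ramsey numbers over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Let $R_q(2,t)$ be the least $n$ such that whenever the one-dimensional subspaces of $\F_q^n$ are coloured red and blue, there is a red subspace of dimension $2$ or a blue subspace of dimension $t$. Hunter and Pohoata proved that $R_2(2,t)=O(t^7)$, whereas random colourings give a lower bound that is linear in $t$. We show that $R_q(2,t)\geq t^{2-o(1)}$ for every fixed prime power $q$. In particular, $\F_2^n$ has a sum-free subset that meets every subspace of dimension $n^{1/2+o(1)}$. The construction uses linear algebra over a second finite field of different characteristic.
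\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem has a counterpart for vector spaces over finite fields, due to Graham, Leeb and Rothschild \cite{GLR}. Its simplest case says that for every prime power $q$ and all positive integers $t_1,\dots,t_c$ there is a least integer $n=R_q(t_1,\dots,t_c)$ with the following property: if the one-dimensional subspaces of $\F_q^n$ are given colours from $\{1,\dots,c\}$, then for some $i$ there is a subspace of dimension $t_i$ all of whose one-dimensional subspaces have colour $i$. (In this paper subspaces are always linear, and dimensions are vector-space dimensions.)

The first non-trivial family of these numbers is $R_q(2,t)$, which corresponds to the Ramsey number of a triangle against a large clique. Call a one-dimensional subspace a \emph{point} and a two-dimensional subspace a \emph{line}. Call a set $R\subset\F_q^n\setminus\{0\}$ \emph{line-free} if it is closed under multiplication by non-zero scalars and there is no line all of whose non-zero vectors belong to $R$. Then $R_q(2,t)>n$ if and only if some line-free subset of $\F_q^n$ meets every subspace of dimension $t$. When $q=2$, the line-free sets are precisely the sum-free sets.

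Nelson and Nomoto \cite{NN} were led to $R_2(2,t)$ by a colouring problem for binary matroids. They proved that it is at most $(t+1)2^t$ and asked whether it is subexponential. Frederickson and Yepremyan \cite{FY} reduced the base of the exponential, and Hunter and Pohoata, using the method of Kelley and Meka \cite{KM}, showed that the growth is polynomial. Let us write $R_q^{(c)}(2,t)$ for $R_q(2,\dots,2,t)$, where the number 2 appears $c$ times.

\begin{theorem} \cite{HP} \label{upper}
We have $R_2(2,t)=O(t^7)$. More generally, $R_2^{(c)}(2,t)=O\bigl(c(t+\log c)^7\bigr)$.
\end{theorem}

In the other direction, the published bounds that we know of are linear in $t$ and come from standard probabilistic arguments \cite{FY}. (For bounds on the multicolour diagonal numbers, see \cite{BCR}.) Our main result is a lower bound that is nearly quadratic and that holds over every finite field. Throughout the paper we use the abbreviation
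\[\Delta(t)=\exp\bigl(\sqrt{\log t\,\log\log t}\,\bigr),\]
so that every fixed power of $\Delta(t)$ is $t^{o(1)}$.

\begin{theorem} \label{main}
For every prime power $q$ there is a constant $C$ such that
\[R_q(2,t)\geq t^2\Delta(t)^{-C}\]
for every $t\geq C$. More generally, $R_q^{(c)}(2,t)\geq c\,t^2\Delta(t)^{-C}$ for every $t\geq C$ and every $c\geq 1$.
\end{theorem}

By Theorem \ref{upper}, the linear dependence on $c$ is correct when $q=2$ and $c\leq 2^t$. We do not determine the exponent of $t$. Some evidence that it is 2 is given in the last section.

Theorem \ref{main} also bears on the problem studied in \cite{NN}, whose terminology we borrow for this paragraph. It is shown there that if $N$ is an even-plane matroid, then the $N$-free, claw-free binary matroids are $\chi$-bounded, and by Theorem \ref{upper} the bounding function can be taken to be a polynomial. Now the complement of a non-empty sum-free subset of $\F_2^n\setminus\{0\}$ is a claw-free matroid with $\chi=n-1$, and it is $N$-free whenever the complement of $N$ contains a line. So for every such $N$, a non-decreasing bounding function $f$ must satisfy $f(t)\geq t^{2-o(1)}$.

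The upper bounds for $R_2(2,t)$ mentioned above all pass through a question of Green \cite{green}: how large a subspace must be contained in $A-A$, given the density of $A$? Hunter and Pohoata prove that if $A\subset\F_2^n$ has density $\alpha$, then $A-A$ contains a subspace of dimension $t$ as soon as $n$ exceeds a large multiple of $t^2\log^5(2/\alpha)$. The standard examples in the opposite direction are the finite-field versions of Ruzsa's niveau sets \cite{ruzsa}, which for fixed $\alpha<1/2$ rule out subspaces of codimension $o(\sqrt n)$. On the way to Theorem \ref{main} we obtain examples of a different kind.

\begin{theorem} \label{difference}
For every prime power $q$ there is a constant $C$ with the following property. If $n\geq t\geq C$, then there is a set $A\subset\F_q^n$ of density at least $\exp\bigl(-\Delta(t)^Cn/t\bigr)$ such that $A-A$ contains no subspace of dimension $t$.
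\end{theorem}

For instance, if $\epsilon$ is small and fixed and $n$ is arbitrarily large, then there is a set of size $q^{(1-\epsilon)n}$ whose difference set contains no subspace of dimension $\epsilon^{-1-o(1)}$.

The most important ingredient that we take from elsewhere is a theorem of Lubetzky and Stav \cite{LS}, which they used to show that non-linear index codes can be far shorter than linear ones. It provides a pattern of zero entries that is compatible with very low rank over one field but forces nearly full rank over another. Their construction builds on work of Frankl and Wilson \cite{FW}, Haemers \cite{haemers} and Alon \cite{alon}. We also use the idea of a rank condenser \cite{GR,FG}, which is a small family of linear maps at least one of which has nearly maximal rank on any given subspace, together with an uncertainty principle over finite fields and a moment bound for random variables with limited independence. All of these have short proofs in the forms we need, and we include them. What is new here is the way they are assembled into a line-free set in Section \ref{construction}, and the argument in Section \ref{meeting} that this set meets every subspace.

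\section{Overview of the proof}

We fix $q$ once and for all, and write $\F=\F_q$ and $p$ for its characteristic. We also fix a prime $\ell\ne p$ and a finite field $\K$ of characteristic $\ell$ that has at least $q$ elements and contains a primitive $p$th root of unity. We write $\kappa=|\K|$. If $q=2$, then $\K=\F_3$ will do, and the reader loses little by thinking only about that case. Implied constants depend on $q$ only. The \emph{corank} of a linear map is the codimension of its image, and $[m]$ stands for $\{1,\dots,m\}$.

The argument has the following steps. In all of them $m$ is a small constant multiple of $t$.

\begin{enumerate}
\item There is a set $B\subset\F^m$ that meets every subspace of codimension $m^{1-o(1)}$, and a function $h:\F^m\to\K^D$ with $D=m^{o(1)}$, such that two vectors with the same value of $h$ never differ by an element of $B$.
\item If we pull back $B$ by $L$ random linear maps $\F^n\to\F^m$, then the union of the resulting sets meets every subspace of dimension $t$, provided that $n\leq Lt^{1-o(1)}$. Prescribing the $L$ corresponding values of $h$ costs a factor of only $\kappa^{DL}$ in density. This gives Theorem \ref{difference}.
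\item From $B$, $h$ and a random function $\gamma$ we build two subsets $Y$ and $Z$ of $\F^{3m}$ such that $Y$ is line-free, $0\in Z$, and $Z-Z$ is disjoint from $Y$. We take $L=t^{1-o(1)}$ independent copies $Z_j$ of $Z$ and $L$ random linear maps $\pi_j$, and we let $R$ be the set of all $z$ such that $\pi_i(z)\in Y$ for one index $i$ and $\pi_j(z)\in Z_j$ for all the others. This set is always line-free.
\item Given a subspace $W$ of dimension $t$, with very high probability we can discard a set $S$ of fewer than half the indices, and single out one more index $i$, so that on $W$ the map $\pi_i$ has few linear relations with the other maps, in two senses that we shall specify.
\item The conditions $\pi_j(z)\in Z_j$ with $j\in S$ have the solution $z=0$. Because they are described by a $\K$-valued function with few non-zero Fourier coefficients, it follows that they have many solutions in $W$ with $\pi_i(z)\in Y$.
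\item On a large set of these solutions the remaining conditions behave like independent events, so with very high probability one of the solutions belongs to $R$. A union bound over $W$ finishes the proof.
\end{enumerate}

The reason for treating the indices in two different ways is that there are about $q^{nt}$ subspaces to consider, and some of them are far from typical. A subspace can lie in the kernels of many of the $\pi_j$, for example, and for those indices the randomness of $Z_j$ is of no use. So $\gamma$ has to be random enough for step (6) and yet have few enough Fourier coefficients for step (5). We shall see that functions with limited independence meet both requirements.

\section{Difference sets that contain no large subspace}

\subsection{One pattern of zeros over two fields}

Suppose that for each $a\in[m]$ we have a set $N_a\subset[m]\setminus\{a\}$. We say that an $m\times m$ matrix $M$, over any field, \emph{fits} these sets if $M_{aa}\ne 0$ for every $a$ and $M_{ab}=0$ whenever $b\notin N_a\cup\{a\}$. The following lemma and its proof are due to Lubetzky and Stav \cite{LS}, apart from the choice of parameters.

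\begin{lemma} \label{twofields}
For every sufficiently large $m$ there are sets $N_1,\dots,N_m$ as above and an integer $D$ with $q+1\leq D\leq\Delta(m)^{O(1)}$ such that
\begin{enumerate}
\item some matrix over $\K$ that fits the sets has rank at most $D$;
\item every matrix over $\F$ that fits the sets has rank at least $m/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\geq 2$ be the least integer with $x^{x^2}\geq m$. Then $x^2\log x=O(\log m)$ and $\log x=O(\log\log m)$, so $x\log x=O(\log\Delta(m))$. Let $Q_1$ be the power of $p$ in the interval $[x,px)$ and let $Q_2$ be the power of $\ell$ in $[x,\ell x)$. Put $e=Q_1Q_2-1$, and note that $e\geq x^2$ because $Q_1\neq Q_2$. Since $\binom{xe}{e}\geq x^e\geq m$, we may choose distinct subsets $I_1,\dots,I_m$ of $[xe]$, each of size $e$.

Define a matrix $M'$ over $\F_p$ and a matrix $M$ over $\F_\ell$ by
\[M'_{ab}=\binom{|I_a\cap I_b|}{Q_1-1},\qquad M_{ab}=\binom{|I_a\cap I_b|}{Q_2-1}.\]
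The integer $\binom{|I_a\cap I_b|}{d}$ is the sum, over all $d$-element subsets $I$ of $[xe]$, of $\one_{I\subset I_a}\one_{I\subset I_b}$. So both matrices have rank at most
\[D=\max\Bigl\{q+1,\binom{xe}{Q_1-1},\binom{xe}{Q_2-1}\Bigr\}=\exp\bigl(O(x\log x)\bigr).\]

By Lucas's theorem, $M'_{ab}\ne 0$ if and only if $|I_a\cap I_b|\equiv-1$ mod $Q_1$, and $M_{ab}\ne 0$ if and only if $|I_a\cap I_b|\equiv-1$ mod $Q_2$. Both congruences hold when $a=b$. They cannot both hold when $a\ne b$, since then $0\leq|I_a\cap I_b|<Q_1Q_2-1$.

Let $N_a=\{b\ne a:M_{ab}\ne 0\}$. Then $M$ fits these sets, which proves (1). If $E$ is a matrix over $\F$ that fits them, then the entrywise product of $E$ and $M'$ is an invertible diagonal matrix. It is a submatrix of $E\otimes M'$, so $m\leq\rank(E)\rank(M')\leq D\rank(E)$, which proves (2).
\end{proof}

Next we translate the lemma into additive language. The translation is the usual one between matrix ranks and index codes \cite{BBJK,LS}.

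\begin{corollary} \label{Bandh}
Let $m$ and $D$ be as in Lemma \ref{twofields}. Then there is a set $B\subset\F^m\setminus\{0\}$, closed under multiplication by non-zero scalars, and a function $h:\F^m\to\K^D$, with the following properties.
\begin{enumerate}
\item $B$ meets every subspace of $\F^m$ of codimension less than $m/D$.
\item If $v-v'\in B$, then $h(v)\ne h(v')$.
\item $h(0)=0$, and $h(v)$ is a sum of $m$ terms, each of which depends on just one coordinate of $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be the set of all $v$ for which there is some $a$ such that $v_a\ne 0$ and $v_b=0$ for every $b\in N_a$.

Suppose that a subspace $U$ is disjoint from $B$, and let $a\in[m]$. Then every $v\in U$ that vanishes on $N_a$ also vanishes at $a$. So on $U$ the $a$th coordinate is a linear combination of the coordinates in $N_a$. In other words, $U^\perp$ contains a vector that is supported in $N_a\cup\{a\}$ and is non-zero at $a$. These $m$ vectors are the rows of a matrix that fits the sets $N_a$, so $\dim U^\perp\geq m/D$. This proves (1).

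Choose an injection $\iota:\F\to\K$ with $\iota(0)=0$, and apply it to vectors coordinatewise. Let $M$ be a matrix over $\K$ of rank at most $D$ that fits the sets, let $M_0$ be a $D\times m$ matrix with the same row space, and put $h(v)=M_0\,\iota(v)$. Then (3) holds. If $v-v'\in B$, then for some $a$ the vector $\iota(v)-\iota(v')$ vanishes on $N_a$ but not at $a$, so its product with the $a$th row of $M$ is non-zero. That row is a combination of rows of $M_0$, so $h(v)\ne h(v')$.
\end{proof}

\subsection{Random linear maps}

We shall use the next estimate three times. Taking $\Xi=\{0\}$ in it gives an upper bound for the probability that $\pi$ has corank at least $r$.

\begin{lemma} \label{randommap}
Let $W$ and $X$ be vector spaces over $\F$ of dimensions $t$ and $d$, let $\Xi\subset W^*$, and let $\pi:W\to X$ be a uniformly random linear map. Then the probability that the set $\{\theta\in X^*:\theta\circ\pi\in\Xi\}$ spans a space of dimension at least $r$ is at most $(q^{d-t}|\Xi|)^r$.
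\end{lemma}

\begin{proof}
There are at most $q^{dr}$ linearly independent $r$-tuples $(\theta_1,\dots,\theta_r)$ in $X^*$. For each of them, the functionals $\theta_1\circ\pi,\dots,\theta_r\circ\pi$ are independent and uniformly distributed in $W^*$, so they all belong to $\Xi$ with probability $(q^{-t}|\Xi|)^r$.
\end{proof}

For the rest of the paper $t$ is a sufficiently large integer. We set $m=\lfloor t/12\rfloor$, we take $D$, $B$ and $h$ from Corollary \ref{Bandh}, and we set $r=\lfloor m/D\rfloor$. Thus $r\geq t\,\Delta(t)^{-O(1)}$.

\begin{proof}[Proof of Theorem \ref{difference}]
Let $L_0=\lceil 2n/r\rceil$ and let $v_1,\dots,v_{L_0}:\F^n\to\F^m$ be independent uniformly random linear maps. If $W$ is a subspace of dimension $t$, then by Lemma \ref{randommap} the probability that all the restrictions $v_j|_W$ have corank at least $r$ is at most $q^{-(t-m)rL_0}\leq q^{-nt}$. There are fewer than $q^{nt}$ such subspaces, so we can choose the maps in such a way that this happens for none of them. Then by Corollary \ref{Bandh}(1), each $W$ contains a vector $z$ such that $v_j(z)\in B$ for some $j$.

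Let $A$ be the largest level set of the function $z\mapsto\bigl(h(v_1(z)),\dots,h(v_{L_0}(z))\bigr)$. By Corollary \ref{Bandh}(2), the vector $z$ just found does not belong to $A-A$. The density of $A$ is at least $\kappa^{-DL_0}$, and $DL_0\leq 3Dn/r\leq\Delta(t)^{O(1)}n/t$.
\end{proof}

\section{Functions with small spectrum}

\subsection{Fourier expansions over $\K$}

Let $\zeta\in\K$ be a primitive $p$th root of unity and let $\Tr:\F\to\F_p$ be the trace. If $W$ is a finite-dimensional vector space over $\F$ and $\xi\in W^*$, define $\chi_\xi(z)=\zeta^{\Tr\xi(z)}$. The functions $\chi_\xi$ are $|W|$ distinct homomorphisms from $W$ to $\K^\times$, so they form a basis of the space of functions $f:W\to\K$. We write $f=\sum_\xi\hat f(\xi)\chi_\xi$ and call the set
\[\spec f=\{\xi\in W^*:\hat f(\xi)\ne 0\}\]
the \emph{spectrum} of $f$. Clearly $\spec(fg)\subset\spec f+\spec g$, and if $\pi$ is linear then $\spec(f\circ\pi)\subset\{\xi\circ\pi:\xi\in\spec f\}$.

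The uncertainty principle is valid in this setting (see, for example, \cite{meshulam}).

\begin{lemma} \label{uncertainty}
If $f:W\to\K$ is not identically zero, then $|\supp f|\,|\spec f|\geq|W|$.
\end{lemma}

\begin{proof}
The translates of $f$ all lie in a space of dimension $|\spec f|$. Choose translates one at a time, each of them non-zero at a point where all the earlier ones vanish, until their supports cover $W$. These translates are linearly independent, and there are at least $|W|/|\supp f|$ of them.
\end{proof}

It follows that if $f$ has small spectrum and $f(0)\ne 0$, then $f$ is non-zero at many points of every subspace. It may still vanish on a whole coset of a subspace. The next lemma gives a condition that prevents this.

\begin{lemma} \label{coset}
Let $f:W\to\K$ satisfy $f(0)\ne 0$ and $\spec f\subset\Xi$. Let $U$ be a subspace of $W$, let $z_0\in W$, and suppose that every element of $\Xi-\Xi$ that vanishes on $U$ also vanishes at $z_0$. Then $f$ is non-zero at no fewer than $|U|/|\Xi|$ points of $z_0+U$.
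\end{lemma}

\begin{proof}
For $\eta\in U^*$, let $\Xi_\eta$ be the set of elements of $\Xi$ whose restriction to $U$ is $\eta$, and let $a_\eta=\sum_{\xi\in\Xi_\eta}\hat f(\xi)$. If $\Xi_\eta$ is non-empty, then by hypothesis $\chi_\xi(z_0)$ takes the same value $b_\eta\in\K^\times$ for all $\xi\in\Xi_\eta$. Therefore, for $z\in U$,
\[f(z_0+z)=\sum_{\eta:\,\Xi_\eta\ne\emptyset}a_\eta b_\eta\chi_\eta(z).\]
The numbers $a_\eta$ add up to $f(0)$, so they are not all zero. Hence the right-hand side is a non-zero function on $U$ whose spectrum has size at most $|\Xi|$, and we can apply Lemma \ref{uncertainty}.
\end{proof}

\subsection{Limited independence}

We now construct random functions whose spectrum is small but whose values look independent if one examines only a few of them at a time.

\begin{lemma} \label{randomfunction}
For every positive integer $s$ there is a set $\Gamma\subset(\F^m)^*$ of size $O(s^2m)$ and a random function $\gamma:\F^m\to\K$ with the following properties.
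\begin{enumerate}
\item We always have $\gamma(0)=0$ and $\spec\gamma\subset\Gamma$.
\item The values of $\gamma$ at any $s$ or fewer distinct non-zero vectors are independent and uniformly distributed in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions on $(\F^m)^*$ of the form $\xi\mapsto\sum_ua_u\chi_\xi(u)$, where the number of $u\in\F^m$ with $a_u\ne 0$ is between 1 and $s+1$. There are at most $(\kappa q^m)^{s+1}$ of them. By Lemma \ref{uncertainty}, applied to the space $(\F^m)^*$, each one is non-zero at a random $\xi$ with probability at least $1/(s+1)$. Let $N$ be the least integer greater than $(s+1)^2\log(\kappa q^m)$. Then $(\kappa q^m)^{s+1}\exp(-N/(s+1))<1$, so there are $\xi_1,\dots,\xi_N$ such that none of these functions vanishes at every $\xi_i$.

This says that any $s+1$ or fewer of the vectors $e(u)=(\chi_{\xi_1}(u),\dots,\chi_{\xi_N}(u))\in\K^N$ are linearly independent. Hence so are any $s$ or fewer of the vectors $e(u)-e(0)$ with $u\ne 0$. Now choose $a\in\K^N$ uniformly at random, and set $\gamma(u)=a\cdot(e(u)-e(0))$ and $\Gamma=\{0,\xi_1,\dots,\xi_N\}$.
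\end{proof}

We shall exploit the independence through a crude form of a standard moment bound \cite{BR}.

\begin{lemma} \label{moment}
Let $k$ be an even positive integer. Suppose that we have $N$ events, each of probability $\sigma$, and that any $k$ or fewer of them are independent. If $\mu=\sigma N\geq 1$, then the probability that none of the events occurs is at most $(k^2/\mu)^{k/2}$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_N$ be the indicators of the events, and expand $\E\bigl(\sum_a(I_a-\sigma)\bigr)^k$. A term in which some index appears exactly once is zero. A term with $d$ distinct indices, each appearing at least twice, has modulus at most $\sigma^d$, and here $d\leq k/2$. There are at most $k^k$ partitions of $[k]$, and a partition into $d$ parts accounts for at most $N^d$ terms. So the moment is at most $k^k\mu^{k/2}$. If no event occurs, then $\bigl(\sum_a(I_a-\sigma)\bigr)^k=\mu^k$, so the result follows from Markov's inequality.
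\end{proof}

\section{A random line-free set} \label{construction}

\subsection{The building blocks}

The set $B$ need not be line-free. We deal with that by multiplying it by a set that is. Let $P$ be the set of vectors in $\F^m$ with more than $qm/(q+1)$ non-zero coordinates.

\begin{lemma} \label{P}
The set $P$ is line-free and meets every subspace of codimension less than $m/D$.
\end{lemma}

\begin{proof}
A line has $q+1$ points, and each coordinate vanishes on at least one of them. So on average a point of the line has at most $qm/(q+1)$ non-zero coordinates, which proves the first statement. A subspace of codimension $d$ projects onto some set of $m-d$ coordinates, so it contains a vector with at least $m-d$ non-zero coordinates. If $d<m/D\leq m/(q+1)$, then this vector is in $P$.
\end{proof}

Let $k=2t^3$, and apply Lemma \ref{randomfunction} with $s=(q-1)k$. The set $\Gamma$ that it provides has size $O(t^7)$. From now on $\gamma$ will denote a random function from $\F^m$ to $\K^D$ whose $D$ coordinates are independent copies of the function given by that lemma. Let $X=\F^m\times\F^m\times\F^m$, and define two subsets of $X$ by
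\begin{align*}
Y&=B\times P\times\{0\},\\
Z(\gamma)&=\{(v,w,u):h(\lambda v)=\gamma(\lambda u)\text{ for every }\lambda\in\F^\times\}.
\end{align*}
Both are closed under multiplication by non-zero scalars.

\begin{lemma} \label{YandZ}
The set $Y$ is line-free. Moreover, there is a set $\Theta\subset X^*$ of size at most $t^{8q\kappa D}$ such that for every possible $\gamma$ the set $Z=Z(\gamma)$ has the following properties.
\begin{enumerate}
\item $0\in Z$.
\item $Z-Z$ is disjoint from $Y$. In particular, so is $Z$.
\item The spectrum of the indicator function $\one_Z:X\to\K$ is contained in $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all the non-zero vectors of some line were in $Y$, then the projection to the second factor would be injective on that line and would take those vectors into $P$, contrary to Lemma \ref{P}. Property (1) holds because $h(0)=\gamma(0)=0$.

For (2), suppose that $(v,w,u)$ and $(v',w',u')$ belong to $Z$ and that their difference is in $Y$. Then $u=u'$, so $h(v)=\gamma(u)=h(v')$. But also $v-v'\in B$, and this contradicts Corollary \ref{Bandh}(2).

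For (3), write $h_a$ and $\gamma_a$ for the coordinates of $h$ and $\gamma$. Then
\[\one_Z(v,w,u)=\prod_{\lambda\in\F^\times}\prod_{a=1}^D\Bigl(1-\bigl(h_a(\lambda v)-\gamma_a(\lambda u)\bigr)^{\kappa-1}\Bigr).\]
Let $\Theta_0\subset X^*$ consist of all scalar multiples of the coordinates of $v$ and all scalar multiples of the functionals $\xi(u)$ with $\xi\in\Gamma$. Then $0\in\Theta_0$ and $|\Theta_0|\leq q(m+|\Gamma|)\leq t^8$. By Corollary \ref{Bandh}(3) and Lemma \ref{randomfunction}(1), each function $h_a(\lambda v)-\gamma_a(\lambda u)$ has its spectrum in $\Theta_0$. So we may take $\Theta$ to be the sum of $(q-1)(\kappa-1)D$ copies of $\Theta_0$.
\end{proof}

\subsection{Combining many copies}

Let $L$ be the largest multiple of 4 such that
\begin{equation} \label{defL}
t^{8q\kappa DL}\leq q^{m/10}.
\end{equation}
Then $L$ has order $t/(D\log t)$, so $t\,\Delta(t)^{-O(1)}\leq L\leq t$.

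Now let $n\geq t$ be arbitrary. Let $\pi_1,\dots,\pi_L:\F^n\to X$ be uniformly random linear maps, let $\gamma^{(1)},\dots,\gamma^{(L)}$ be copies of $\gamma$, and let all of these be independent. Write $Z_j=Z(\gamma^{(j)})$. We say that $z\in\F^n$ has \emph{type} $i$ if
\[\pi_i(z)\in Y\quad\text{and}\quad\pi_j(z)\in Z_j\ \text{ for every }j\ne i.\]
Since $Y$ is disjoint from each $Z_j$, a vector has at most one type. Let $R$ be the set of vectors that have a type.

\begin{lemma} \label{linefree}
The set $R$ is always line-free.
\end{lemma}

\begin{proof}
The zero vector has no type, and types are preserved by multiplication by non-zero scalars, so we may speak of the type of a point. Suppose that all $q+1$ points of some line have a type.

If they all have the same type $i$, then $\pi_i$ is injective on the line and maps its non-zero vectors into $Y$. That is impossible, since $Y$ is line-free.

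Otherwise, let $i$ be a type that occurs on the line and does so least often. The number of points of other types is at least $(q+1)/2$, and hence at least 2. Let $x$ and $y$ span two such points, and let $z$ be a vector of type $i$ on the line. Then $z=\lambda x-\lambda'y$ for some non-zero scalars $\lambda$ and $\lambda'$. Both $\pi_i(\lambda x)$ and $\pi_i(\lambda'y)$ belong to $Z_i$, so $\pi_i(z)\in(Z_i-Z_i)\cap Y$. This contradicts Lemma \ref{YandZ}(2).
\end{proof}

\section{Meeting a given subspace} \label{meeting}

In this section we fix a subspace $W\subset\F^n$ of dimension $t$ and prove that $R$ is extremely likely to meet it. Only the restrictions of the $\pi_j$ to $W$ will matter. These are independent uniformly random linear maps from $W$ to $X$, and throughout the section we use $\pi_j$ to mean the restriction. We write $\pi_j=(v_j,w_j,u_j)$ for its three components.

\subsection{Choosing the type}

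For $S\subset[L]$, define
\[\Xi_S=\Bigl\{\sum_{j\in S}\theta_j\circ\pi_j:\theta_j\in\Theta\text{ for each }j\in S\Bigr\}\subset W^*,\]
with $\Xi_\emptyset=\{0\}$. By Lemma \ref{YandZ} and \eqref{defL}, we have $|\Xi_S|\leq q^{m/10}$. For $i\notin S$, let $H_{S,i}$ be the subspace of $X^*$ spanned by
\[\{\theta\in X^*:\theta\circ\pi_i\in\Xi_S-\Xi_S\}.\]
Informally, $H_{S,i}$ contains the linear information about $\pi_i(z)$ that the conditions indexed by $S$ are able to detect.

\begin{lemma} \label{goodindex}
With probability at least $1-\frac12q^{-trL/10}$, the maps $\pi_1,\dots,\pi_L$ are such that there exist a set $S\subset[L]$ of size less than $L/2$ and an index $i\notin S$ with the following properties.
\begin{enumerate}
\item $\dim H_{S,i}<r$.
\item For every $j\notin S\cup\{i\}$, the restriction of $u_j$ to $\ker\pi_i$ has rank at least $m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
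Call a pair $\{i,j\}$ of distinct indices \emph{degenerate} if the map $(\pi_i,\pi_j):W\to X\times X$ has corank at least $r$. By Lemma \ref{randommap}, a given pair is degenerate with probability at most $q^{(6m-t)r}\leq q^{-tr/2}$, and disjoint pairs behave independently. So the probability that there are $L/4$ disjoint degenerate pairs is at most $L^{L/2}q^{-trL/8}$.

Next, fix a set $S$ of size at most $L/2$ and condition on the maps $\pi_j$ with $j\in S$. This determines the set $\Xi_S-\Xi_S$, which has size at most $q^{m/5}$. The events $\dim H_{S,i}\geq r$ for $i\notin S$ are now independent, and by Lemma \ref{randommap} each has probability at most $q^{(3m+m/5-t)r}\leq q^{-tr/2}$. So the probability that there is a set $S$ of size at most $L/2$ such that $\dim H_{S,i}\geq r$ for every $i\notin S$ is at most $2^Lq^{-trL/4}$.

Since $L\leq t$ and $t$ is large, these two probabilities add up to at most $\frac12q^{-trL/10}$. Suppose that neither event occurs. Let $S$ be the union of a maximal collection of disjoint degenerate pairs. Then $|S|<L/2$, so there is some $i\notin S$ that satisfies (1).

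If $j\notin S\cup\{i\}$, then by maximality the pair $\{i,j\}$ is not degenerate. The image of $(\pi_i,\pi_j)$ therefore meets $\{0\}\times X$ in a subspace of codimension less than $r$ in $\{0\}\times X$. That is, $\pi_j(\ker\pi_i)$ has codimension less than $r$ in $X$. Hence $u_j(\ker\pi_i)$ has dimension greater than $m-r\geq m/2$, which proves (2).
\end{proof}

For the next two lemmas, we fix maps $\pi_j$, a set $S$ and an index $i$ that satisfy the conclusion of Lemma \ref{goodindex}, and we write $U=\ker\pi_i\subset W$ and $J=[L]\setminus(S\cup\{i\})$. Note that $J$ is non-empty and that none of these choices involves the functions $\gamma^{(j)}$.

\subsection{The conditions indexed by $S$}

This part of the argument is deterministic.

\begin{lemma} \label{Sconditions}
There exists $z_0\in W$ with $\pi_i(z_0)\in Y$ such that, for all possible values of the functions $\gamma^{(j)}$ with $j\in S$, the set
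\[\Omega=\{z\in z_0+U:\pi_j(z)\in Z_j\text{ for every }j\in S\}\]
has density at least $q^{-m/10}$ in $z_0+U$.
\end{lemma}

\begin{proof}
Write $H=H_{S,i}$, and regard $X^*$ as a product of three copies of $(\F^m)^*$. The projections of $H$ to the first two factors have dimension less than $r\leq m/D$. So by Corollary \ref{Bandh}(1) and Lemma \ref{P}, there are $v\in B$ and $w\in P$ that are annihilated by the first and second projections respectively. The vector $y=(v,w,0)$ belongs to $Y$ and is annihilated by $H$.

Since $0\in\Xi_S-\Xi_S$, the space $H$ contains every functional that vanishes on $\pi_i(W)$. It follows that $y\in\pi_i(W)$. Choose $z_0\in W$ with $\pi_i(z_0)=y$.

Now let $f=\prod_{j\in S}\one_{Z_j}\circ\pi_j$, considered as a function from $W$ to $\K$. By Lemma \ref{YandZ}, $f(0)=1$ and $\spec f\subset\Xi_S$. Suppose that $\xi\in\Xi_S-\Xi_S$ vanishes on $U$. Then $\xi=\theta\circ\pi_i$ for some $\theta\in X^*$, and by definition $\theta\in H$. Therefore $\xi(z_0)=\theta(y)=0$. Thus Lemma \ref{coset} applies, and it tells us that $|\Omega|\geq|U|/|\Xi_S|\geq q^{-m/10}|U|$.
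\end{proof}

\subsection{The remaining conditions}

Every $z\in\Omega$ has $\pi_i(z)\in Y$, so such a $z$ has type $i$ as soon as $\pi_j(z)\in Z_j$ for every $j\in J$.

\begin{lemma} \label{Jconditions}
Fix the functions $\gamma^{(j)}$ with $j\in S$ arbitrarily. Then with probability at least $1-q^{-t^3}$ over the choice of the functions $\gamma^{(j)}$ with $j\in J$, the set $\Omega$ contains a vector of type $i$.
\end{lemma}

\begin{proof}
Let $T$ be a subset of $\Omega$ that is maximal subject to the condition that for each $j\in J$ the vectors $u_j(z)$ with $z\in T$ are non-zero and no two of them are proportional. Then for each $z\in\Omega$ there is some $j\in J$ such that $u_j(z)$ is either zero or a non-zero multiple of $u_j(z')$ for some $z'\in T$. By Lemma \ref{goodindex}(2), each fibre of $u_j$ has density at most $q^{-m/2}$ in $z_0+U$. So Lemma \ref{Sconditions} gives
\[q^{-m/10}\leq L\bigl(1+(q-1)|T|\bigr)q^{-m/2}.\]
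As $t$ is large, it follows that $|T|\geq q^{m/3}$.

For $z\in T$, let $E_z$ be the event that $\pi_j(z)\in Z_j$ for every $j\in J$. Written out in full, it says that
\[\gamma^{(j)}\bigl(\lambda u_j(z)\bigr)=h\bigl(\lambda v_j(z)\bigr)\quad\text{for all }j\in J\text{ and }\lambda\in\F^\times.\]
The right-hand sides have been fixed. For each $j\in J$, the vectors $\lambda u_j(z)$ with $\lambda\in\F^\times$ and $z\in T$ are distinct and non-zero. Any $k$ of the events $E_z$ involve $(q-1)k$ values of each $\gamma^{(j)}$, so by Lemma \ref{randomfunction}(2) any $k$ or fewer of them are independent, and each has probability $\sigma=\kappa^{-(q-1)D|J|}$.

By \eqref{defL} we have $\sigma\geq q^{-m/10}$, so $\mu=\sigma|T|\geq q^{m/5}\geq qk^2$. By Lemma \ref{moment}, the probability that none of the events $E_z$ occurs is at most $q^{-k/2}=q^{-t^3}$.
\end{proof}

Since $r$ and $L$ are at most $t$, we have $q^{-t^3}\leq\frac12q^{-trL/10}$. So Lemmas \ref{goodindex} and \ref{Jconditions} combine to give the following estimate, which does not depend on $n$.

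\begin{corollary} \label{miss}
For every subspace $W\subset\F^n$ of dimension $t$, we have $\P[R\cap W=\emptyset]\leq q^{-trL/10}$.
\end{corollary}

\section{Putting everything together}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$ be sufficiently large, let $c\geq 1$, and let $n=\lfloor crL/10\rfloor$. Since $r$ and $L$ are both at least $t\,\Delta(t)^{-O(1)}$, we have $n\geq c\,t^2\Delta(t)^{-O(1)}$, and in particular $n\geq t$.

Let $R_1,\dots,R_c\subset\F^n$ be independent copies of the random set $R$. By Corollary \ref{miss}, a given subspace of dimension $t$ is disjoint from all of them with probability at most $q^{-ctrL/10}\leq q^{-nt}$. There are fewer than $q^{nt}$ such subspaces, so we can choose the sets in such a way that their union meets every one.

Give a point the colour $a$ if $a$ is the least index such that its non-zero vectors belong to $R_a$, and the colour $c+1$ if there is no such index. By Lemma \ref{linefree}, there is no monochromatic line in any of the first $c$ colours. By the choice of the sets, there is no monochromatic subspace of dimension $t$ in the last colour. Therefore $R_q^{(c)}(2,t)>n$.
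\end{proof}

\section{Concluding remarks}

The main question that remains is whether $R_q(2,t)=t^{2+o(1)}$. We suspect that it is, for the following reason. A sum-free subset of $\F_2^n$ that meets every subspace of dimension $t$ has density at least $2^{-t}$ and is disjoint from its own difference set. So one would like to know how large $n$ can be if a set $A$ has density $\alpha\geq 2^{-t}$ and $A-A$ is disjoint from some set $B'$ that meets every such subspace. In the proof of Theorem \ref{difference}, the set $B'=\bigcup_jv_j^{-1}(B)$ is a union of cosets of subspaces of codimension at most $t$, and whenever $B'$ has that form we have
\[n<t\bigl(1+\log_2(1/\alpha)\bigr).\]

To see this, let $d$ be maximal such that $A$ has density at least $2^d\alpha$ in a coset of some subspace $V$ of codimension at most $td$. Then $d\leq\log_2(1/\alpha)$. If $\dim V\geq t$, then $V$ meets $B'$, so there are $x\in V$ and a subspace $V'$ of codimension at most $t$ in $V$ such that $x+V'$ is disjoint from $A-A$. It follows that $A$ meets at most half of the cosets of $V'$ inside the chosen coset of $V$, which contradicts the maximality of $d$. So $n-td\leq\dim V<t$.

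Thus Theorem \ref{difference} is optimal among examples of this form, up to the factor $\Delta(t)^C$, and such examples cannot go beyond $n=O(t^2)$ at density $2^{-t}$. We do not know how to prove a comparable bound for general $B'$.

The factor $\Delta(t)^C$ in Theorem \ref{main} comes almost entirely from Lemma \ref{twofields}: the bound actually proved has order $t^2/(D^2\log t)$. If Corollary \ref{Bandh} could be proved with $D$ a power of $\log m$, then the loss would be polylogarithmic.

Finally, the proof of Corollary \ref{Bandh}(1) and the use we make of Lemma \ref{coset} both depend on the fact that subspaces contain the origin. Our results therefore say nothing about the largest \emph{affine} subspace that a difference set must contain.

\end{document}
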